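\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Poi}{Poi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title[The slow cover time for the frog model on trees]{The slow cover time for the frog model on trees, up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the frog model, active particles perform random walks and wake the sleeping particles they land on. For almost every density $\mu$ below the recurrence threshold, and for every $\mu\leq (d-1)^2/(4d)$, we show that the cover time of the $d$-ary tree of height $n$ is $\Theta(n^{\alpha}e^{\kappa\sqrt n})$ with high probability. Both $\alpha$ and $\kappa$ are explicit functions of the growth rate of the visited set on the infinite tree.
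\end{abstract}

\maketitle

\section{Introduction}

Place one active particle at the root of a graph and an independent $\Poi(\mu)$ number of sleeping particles at each other vertex. Active particles perform independent simple random walks in discrete time, and a sleeping particle becomes active when its vertex is first visited. This is the \emph{frog model}. Benjamini asked for its \emph{cover time} $\Cc=\Cc(n,d,\mu)$ on the full $d$-ary tree $\TT_d^n$ of height $n$, the first time at which every vertex has been visited. At low densities this time was known only up to a constant power. We determine it up to a constant factor.

On the infinite tree $\TT_d$ there is a critical density $\mu_c=\mu_c(d)$. Almost surely, the root is visited finitely often if $\mu<\mu_c$ and infinitely often if $\mu>\mu_c$ \cite{HJJ16}, and $\mu_c$ is of order $d$ \cite{JJ}. On the finite tree, Hermon \cite{Her} showed that for every $\mu>0$, with high probability,
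\[
 cn\log n/\mu\leq\Cc\leq \exp\bigl(C\sqrt{n\log d}\bigr).
\]
The work closest to ours is that of Hoffman, Johnson, and Junge \cite[Theorem~1.1]{HJJ}, who showed that both behaviors occur. With high probability, $\Cc=\Theta(n\log n)$ if $\mu\geq Cd^2$, while $\Cc\geq\exp(c\sqrt{\epsilon n\log d})$ if $\mu\leq\min(d^{1-\epsilon},d/100)$.

Passage times of the form $\exp(\Theta(\sqrt{\log\text{volume}}))$ also arise in long-range growth models on $\mathbb Z^D$ with jump rates $|x|^{-2D}$; see Chatterjee and Dey \cite{CD} and Hallatschek and Fisher \cite{HF}. A frog traveling between leaves has a comparable jump kernel. The difference is that it wakes other frogs on its way, and the resulting cascade changes the exponents.

\subsection*{Result}

Run the frog model on $\TT_d$, freezing each frog that steps onto the root, and let $V_j$ be the number of vertices at level $j$ that are ever visited. Define
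\[
 \beta=\beta(d,\mu)=1-\lim_{j\to\infty}\frac{\log_d\E V_j}{j}.
\]
We show in Proposition~\ref{prop:rho} that the limit exists, and that $0<\beta<1$ when $0<\mu<\mu_c$. Set
\begin{equation}\label{eq:exponents}
 H=(1+\beta)\log(1+\beta)-\beta\log\beta,\qquad
 \kappa=\sqrt{2H\log d},\qquad
 \alpha=\frac12-\frac1{4\beta}.
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq2$. For Lebesgue-almost every $\mu\in(0,\mu_c)$, and for every $0<\mu\leq(d-1)^2/(4d)$, there are constants $c,C>0$ depending on $d$ and $\mu$ such that
\[
 \P\Bigl[c\,n^{\alpha}e^{\kappa\sqrt n}\leq\Cc\leq C\,n^{\alpha}e^{\kappa\sqrt n}\Bigr]\geq1-e^{-c\sqrt n}
\]
for all sufficiently large $n$.
\end{thm}

The explicit range contains all $\mu\leq d/100$. The theorem holds for every density that is \emph{regular} in the sense of Definition~\ref{def:regular}; it follows from Lemma~\ref{lem:regular} and Theorems~\ref{thm:upper} and~\ref{thm:lower}. The cover time decreases stochastically in $\mu$, and $\kappa=\kappa(\mu)$ is nonincreasing and left-continuous by Proposition~\ref{prop:rho}. Approximating $\mu$ from both sides by regular densities therefore gives a statement about the whole subcritical phase.

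\begin{cor}
For every $\mu\in(0,\mu_c)$ and $\epsilon>0$, we have $\kappa(\mu+)>0$, and with high probability
\[
 \kappa(\mu+)-\epsilon\leq\frac{\log\Cc}{\sqrt n}\leq\kappa(\mu)+\epsilon.
\]
In particular, $\log\Cc/\sqrt n\to\kappa(\mu)$ in probability for all but countably many $\mu<\mu_c$.
\end{cor}

The bounds \eqref{eq:rho.bounds} below give the size of $\kappa$. As $\mu\to0$, we have $\beta\to1$, so $\kappa\to2\sqrt{\log2\,\log d}$ and $\alpha\to1/4$. If $\mu=d^{1-\epsilon}$ and $d\to\infty$, then $\beta\to\epsilon$, so $\kappa$ has order $\sqrt{\epsilon\log(e/\epsilon)\log d}$. If $\mu=d/100$ and $d\to\infty$, then $\kappa$ has order $\sqrt{\log\log d}$. Thus the dependence on $\epsilon$ and $d$ in the lower bound of \cite{HJJ} is not optimal.

We have not been able to remove the exceptional null set from Theorem~\ref{thm:main}, and we do not determine the behavior at $\mu_c$.

\begin{question}
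Is every $\mu<\mu_c$ regular? What is the order of the cover time at $\mu=\mu_c$?
\end{question}

\subsection*{Description of proof}

Write $\rho=d^{-\beta}$, and let $T_k$ be the time needed to wake a positive fraction of a subtree of height $k$. Frogs quickly reach a fraction $\rho^j$ of the vertices $j$ levels below its root. By time $T_{k-j}$, a fraction $\rho^j$ of its frogs are awake, and about $\tau\rho^j$ of them pass through its root in the next $\tau$ steps. They reach most vertices at depth $m$ if $\tau\rho^j\approx d^m$. Hence $T_k\approx T_{k-j}+T_{k-m}$, and optimizing over $j$ and $m$ gives $\kappa$.

The power of $n$ has two sources. First, only $\tau\approx T_k/\sqrt k$ steps can be spared. Second, about $k^{1/4}$ values of $m$ are nearly optimal. The path to a given leaf thus offers $k^{1/4}$ places for an unusually fast descent, and the best of them saves $\log_{1/\rho}k^{1/4}$ levels. Section~\ref{sec:upper} carries out this strategy.

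Section~\ref{sec:lower} shows that nothing is faster, by a self-bounding inequality in the spirit of those used for long-range models in \cite{Tra,CD}. The difficulty is to prove that the top of a finite tree behaves like the infinite tree, although the bottom is releasing many frogs. We use the time-doubling idea of \cite[Section~4]{HJJ}. Where that paper compares with branching random walk, we use an estimate for the frog model itself, proved in Section~\ref{sec:infinite}: at a regular density, the influence of level $h$ on the root decays exponentially in $h$. Appendix~\ref{sec:appendix} supplies the step needed to get $\beta>0$ throughout the subcritical phase, by adapting arguments of Vanneuville \cite{Van} and Kuulasmaa \cite{Kuu}.

\section{Preliminaries}

\subsection*{Notation}

We fix $d\geq2$ and $\mu>0$. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $d$ and $\mu$, and $f\asymp g$ means $cg\leq f\leq Cg$. Nonintegral times are rounded down. The \emph{level} $|v|$ of a vertex is its distance to the root $\varnothing$, and its \emph{height} is its distance to the leaves. The subtree formed by $v$ and its descendants is $\TT(v)$.

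For $0\leq k\leq\infty$, the \emph{box} of height $k$ is $\TT_d^k$ with an extra vertex $y$ attached to the root. Every vertex of $\TT_d^k$, the root included, holds $\Poi(\mu)$ sleeping frogs, and frogs are frozen at $y$. We start the box by putting $N$ active frogs, the \emph{inputs}, at the root. For a nonroot vertex $v$, the \emph{box at $v$} is $\TT(v)$ with the parent of $v$ playing the role of $y$. An \emph{entry} to $v$ is a jump to $v$ from its parent; inputs count as entries to the root. For the box of height $k$ with $N$ inputs, run until time $t$, let
\begin{itemize}
 \item $\phi_k(N,t)$ be the \emph{output}, the number of frogs frozen at $y$;
 \item $p_k(N;j,t)$ be the probability that a given vertex at level $j$ has been visited;
 \item $m_k(N;j,t)$ be the expected number of entries to that vertex;
 \item $a_k(N,t)=\sum_{j=0}^kd^{j-k}p_k(N;j,t)$ for $k<\infty$, which is at most $2$.
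\end{itemize}
We omit $k$ and $t$ when they are infinite, and we omit ``$N;$'' when $N=1$.

\subsection{Two constructions of the model}

In the \emph{path construction}, each frog carries its own walk. The time of the first visit to $v$ is then independent of the frogs at $v$, and deleting or delaying frogs can only postpone visits. The set visited from several initial frogs is the union of the sets visited from each alone. In particular,
\begin{equation}\label{eq:additive}
 p_k(N;j,t)\leq Np_k(j,t).
\end{equation}

In the \emph{stack construction}, which goes back to Diaconis and Fulton \cite{DF}, the \emph{data} at a vertex are its number of sleeping frogs and an i.i.d.\ sequence of uniformly chosen neighbors. The $i$th jump from the vertex goes to the $i$th neighbor in the sequence. The box at any vertex can be run by itself on its own data. We couple the box of height $k$ with the infinite box by sharing the data at levels less than $k$. The following facts hold by induction on time.
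\begin{enumerate}[(S1)]
 \item The time of the first visit to $v$ depends only on the data outside $\TT(v)$.
 \item Fix the data in a region. If more frogs arrive there, or if they arrive sooner, then by any given time at least as many jumps have been made from each vertex of the region.
 \item The final numbers of jumps are the least solution of the equations stating that the jumps from each vertex equal the arrivals plus the frogs woken there. They therefore do not depend on the order of moves. If the tree is cut into regions, the final traffic between regions is the least solution of the equations expressing what each region sends in terms of what it receives.
\end{enumerate}

The \emph{lineage} of a frog is the path obtained by following the frog back to its waking, then following the frog that woke it, and so on, with ties broken arbitrarily. A frog \emph{belongs} to an entry to $v$ if its lineage made that entry and has stayed in $\TT(v)$ since.

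\begin{lemma}\label{lem:entries}
Let $v$ have height $k\leq\infty$.
\begin{enumerate}[(a)]
 \item Suppose that some entries to $v$ are marked, each mark being determined by the history up to that entry. Let $X$ be the number of marks, and let $z$ lie $j$ levels below $v$. For any $N\geq1$, the probability that a frog belonging to a marked entry visits $z$ within $t$ steps of that entry is at most
 \[
  \E\ceil{X/N}\,p_k(N;j,t).
 \]
 This also holds conditionally on the data outside $\TT(v)$.
 \item Given the history up to an entry to $v$, the frogs belonging to it make on average at most $m_k(1,t)$ jumps from $v$ to any given neighbor in the next $t$ steps, provided $k\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use stacks outside $\TT(v)$ and paths inside, giving each entry a fresh walk that lasts until it leaves $\TT(v)$. Divide the marked entries into consecutive batches of size $N$. When a batch begins, neither its $N$ walks nor the frogs at the unvisited vertices of $\TT(v)$ have been examined. If the batch produces the visit to $z$, then $z$ is visited by time $t$ in a box that has these $N$ walks as inputs and only these sleeping frogs. This has conditional probability at most $p_k(N;j,t)$, and summing over batches proves (a). The same comparison proves (b), since a jump from $v$ is equally likely to go to each neighbor.
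\end{proof}

\subsection{Random walk estimates}

\begin{lemma}\label{lem:wald}
For $0\leq h\leq k$,
\begin{equation}\label{eq:wald}
 m_k(N;h,t)\leq CNd^{-h}+C\sum_{j=0}^kp_k(N;j,t)\,d^{-(h-j)_+}+C\sum_{0\leq s\leq t-1}\bigl(a_k(N,s)+Nd^{-k}\bigr).
\end{equation}
The last sum is absent if $k=\infty$. If $k<\infty$, the last term also bounds the expected number of crossings of a given edge, in either direction, by frogs that have been at a leaf.
\end{lemma}

\begin{proof}
On average, $\mu d^jp_k(N;j,t)$ frogs from level $j$ are woken by time $t$. Before touching a leaf, each makes on average at most $Cd^{-(j-h)_+}$ crossings between levels $h-1$ and $h$, by the gambler's ruin formula. An excursion from the leaves makes on average at most $Cd^{h-k}$ such crossings. The number of excursions starting at time $s$ is at most the number of frogs awake, whose mean is $N+\mu d^ka_k(N,s)$. Sum these contributions and divide by $d^h$.
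\end{proof}

\begin{lemma}[{\cite[Lemma~4.5]{HJJ}}]\label{lem:root}
There are absolute constants $c,C>0$ such that if $Ck\log d\leq\tau\leq d^k$, then simple random walk on $\TT_d^k$ from any vertex hits the root within $\tau$ steps with probability at least $c\tau d^{-k}$.
\end{lemma}

\section{The frog model on the infinite tree}\label{sec:infinite}

\subsection{The growth rate}

By (S1) and (S2), we have $p(i+j)\geq p(i)p(j)$. As for the contact process on a tree \cite{LS}, we can therefore define
\[
 \rho=\lim_{j\to\infty}p(j)^{1/j}=\sup_{j\geq1}p(j)^{1/j}.
\]
Since $\E V_{j+1}=d^jp(j)$, we have $\rho=d^{-\beta}$.

\begin{prop}\label{prop:rho}\leavevmode
\begin{enumerate}[(a)]
 \item $\rho$ is nondecreasing and left-continuous in $\mu$. Moreover, $\rho>1/d$ and $p(j)\leq\rho^j\leq m(j)$.
 \item If $\mu<\mu_c$, then $\rho<1$.
 \item If $\rho<1$, then $p(j)\geq c\rho^j$ for all $j$.
\end{enumerate}
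\end{prop}

\begin{proof}
(a) The rate $\rho$ is the supremum over $j,t<\infty$ of $p(j,t)^{1/j}$, and these are continuous nondecreasing functions of $\mu$. The input escapes along a ray with probability at least $1/2$. Each vertex of this ray has a fixed positive probability of holding a frog that steps off the ray and never returns. So $d^jp(j)\geq cj$, which gives $\rho>1/d$. Lemma~\ref{lem:entries} gives $p(j+i)\leq m(j)p(i)$, and hence $\rho^j\leq m(j)$.

(b) By (a) and \eqref{eq:wald},
\begin{equation}\label{eq:m.infinite}
 \rho^h\leq m(h)\leq C\sum_jp(j)\,d^{-(h-j)_+}.
\end{equation}
Proposition~\ref{prop:summable} shows that $\sum_jp(j)<\infty$, so the right-hand side tends to zero as $h\to\infty$.

(c) Since $1/d<\rho<1$, the terms of \eqref{eq:m.infinite} with $|j-h|>b$ contribute at most $\rho^h/2$ if $b$ is a large constant. As $p$ is nonincreasing, it follows that $p(h-b)\geq c\rho^h$ for $h\geq b$.
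\end{proof}

\subsection{Traffic along a ray}

Fix a ray $\varnothing=v_0,v_1,\ldots$ in the infinite box. The \emph{segment} of length $h$ is obtained by deleting the frogs in $\TT(v_h)$ and freezing frogs at $v_h$ as well as at $y$. Its \emph{run $(N,X)$} starts with $N$ active frogs at $v_0$ and $X$ at $v_{h-1}$. Let $U(N,X)$ and $W(N,X)$ be the numbers of frogs eventually frozen at $y$ and at $v_h$, respectively. Let $I_i$ be the number of arrivals at $v_i$ along the ray, counting the initial active frogs.

\begin{lemma}\label{lem:traffic}
Suppose that $\rho<1$. There are i.i.d.\ random variables $Y_0,Y_1,\ldots\geq 0$ with $\P[Y_l>x]\leq Ce^{-cx}$, where $Y_l$ depends only on the data in $\TT(v_l)\setminus\TT(v_{l+1})$, such that in the infinite box with $N$ inputs,
\[
 I_i\leq25\sum_{l\geq-1}0.9^{|i-l|}\,Y_l,\qquad\text{where }Y_{-1}=N.
\]
The same holds for the run $(N,X)$ of the segment, with the sum stopped at $l=h$ and $Y_h$ replaced by $X$.
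\end{lemma}

\begin{proof}
Suppose that $I$ frogs arrive at $v_l$. Let $U_l(I)$ and $W_l(I)$ be the numbers that the region $\TT(v_l)\setminus\TT(v_{l+1})$ then sends up and down the ray. Each arriving frog leaves in a given one of these directions with probability $d/(d^2+1)\leq0.4$.

Now consider the frogs sleeping in the region. Those from depth less than $J$ that leave number at most $\Poi(\mu J)$, even if all are woken. By \eqref{eq:additive}, the expected number from depth $J$ or more that are woken and leave is at most $\mu I\sum_{j\geq J}\rho^j$. Taking $J=\floor{x/(2\mu)}$, we see that more than $x$ of the sleeping frogs leave with probability at most $CIe^{-cx}$. Hence
\[
 \P\bigl[\max(U_l(I),W_l(I))>0.45I+x\bigr]\leq Ce^{-c(I+x)},
\]
and $Y_l=\sup_{I\geq0}\bigl(\max(U_l(I),W_l(I))-0.45I\bigr)$ has an exponential tail. At every finite time, $I_i\leq0.45(I_{i-1}+I_{i+1})+Y_{i-1}+Y_{i+1}$, where we put $I_{-1}=0$, and $I_h=0$ for the segment. Iterating this inequality proves the lemma.
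\end{proof}

In particular, in the infinite box with $N\leq0.9^{1-h}$ inputs,
\begin{equation}\label{eq:crossings}
 \P[\text{a given edge between levels $h-1$ and $h$ is crossed more than $x$ times}]\leq Ce^{-2c_1x}
\end{equation}
for some constant $c_1>0$.

\subsection{Regular densities}

\begin{define}\label{def:regular}
The density $\mu$ is \emph{regular} if $\rho<1$ and, in the stack construction, for every $N\geq 1$,
\begin{equation}\label{eq:regular}
 \sum_v\P[\text{adding one sleeping frog at $v$ increases $\phi(N)$}]<\infty.
\end{equation}
\end{define}

\begin{lemma}\label{lem:regular}
Almost every $\mu<\mu_c$ is regular. So is every $\mu$ with $\E\phi(1)<1$, and this includes all $\mu\leq(d-1)^2/(4d)$.
\end{lemma}

\begin{proof}
The function $\mu\mapsto\E\phi(N)=m(N;1)$ is nondecreasing, and it is finite on $(0,\mu_c)$ by \eqref{eq:additive} and \eqref{eq:wald}. It therefore has a finite derivative almost everywhere. Raising the density only on a finite set of vertices shows that the derivative is at least the corresponding partial sum in \eqref{eq:regular}. This proves the first claim.

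Next suppose that $f=\E\phi(1)<1$, so that $\rho\leq m(1)=f<1$. Run the box with $N$ inputs forever and let $S$ be the visited set. By (S3), we may add the extra frog at $v\in S$ afterwards. By Lemma~\ref{lem:entries}(b), each jump from $S$ to a vertex outside $S\cup\{y\}$ returns on average at most $f$ frogs. So the expected extra output is at most $G(v,\varnothing)$, where $G$ is the Green function of the following walk on $S$. It picks a uniform neighbor and moves there if the neighbor is in $S$. It dies if the neighbor is $y$. Otherwise it holds with probability $f$ and dies with probability $1-f$.

This kernel is symmetric, so $\sum_vG(v,\varnothing)$ is the expected lifetime of the walk from $\varnothing$. Replacing each hold by a step out of $S$ and back gives a path of a simple random walk $(X_s)$, independent of $S$ and killed at $y$. This costs a factor $d+1$ per hold. Splitting according to whether there are more than $\epsilon t$ holds, and averaging over $S$, we get
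\[
 \P[\text{alive at time }t]\leq f^{\epsilon t}+(d+1)^{\epsilon t}\sum_{s\geq t}\P[X_s\in S].
\]
By \eqref{eq:additive}, $\P[X_s\in S]\leq N\bigl((d\rho+\rho^{-1})/(d+1)\bigr)^s$, which decays exponentially because $1/d<\rho<1$. Taking $\epsilon$ small proves \eqref{eq:regular}.

Finally, let $f_t=\E\phi(1,t)=m(1,t)$. Counting the jumps from the root and using Lemma~\ref{lem:entries}(b) gives $(d+1)f_{t+1}\leq1+\mu+df_t^2$, with $f_0=0$. For $\mu\leq(d-1)^2/(4d)$, this yields the upper bound in
\begin{equation}\label{eq:rho.bounds}
 \max\bigl(d^{-1},1-e^{-\mu/(d+1)}\bigr)\leq\rho\leq\E\phi(1)\leq\frac{d+1-\sqrt{(d-1)^2-4d\mu}}{2d}<1,
\end{equation}
which is a form of the branching random walk bound of \cite{HJJ16,HJJ}. The lower bound follows from $\rho>1/d$ and $\rho\geq p(1)$.
\end{proof}

From now on we assume that $\mu$ is regular. Call the vertex $v_h$ \emph{$M$-influential} if, for some $1\leq N\leq M$, the segment ending at $v_h$ satisfies
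\[
 W(N,0)\geq1\qquad\text{and}\qquad U(N,M)>U(N,0).
\]
This event depends only on the data outside $\TT(v_h)$. Let $\chi_M(h)$ be the expected number of $M$-influential vertices at level $h$.

\begin{prop}\label{prop:influence}
We have $\chi_M(h)\leq e^{-ch}$ whenever $M\geq2$ and $h\geq C\log M$.
\end{prop}

\begin{proof}
Call a segment \emph{$R$-transmitting} if there are $1\leq N\leq R$ and $0\leq X<R$ with
\[
 W(N,0)\geq1,\qquad W(N,X)\leq R,\qquad U(N,X+1)>U(N,X).
\]
Let $g_R(h)$ be $d^h$ times the probability of this for a segment of length $h$, and put $g_R(0)=1$.

\emph{Step 1: $\sum_hg_R(h)<\infty$ for every $R$.} First note that $\P[\phi(N)=0]>0$ for all $N$. Indeed, if $J$ is large, then with positive probability neither the inputs nor any woken frog from level $J$ or deeper reaches $y$. This remains true when the first $J$ levels are emptied, and they are empty with positive probability.

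Suppose the segment transmits with $(N,X)$, and let $N'=W(N,X)$. With conditional probability bounded below in terms of $R$, the following happens in $\TT(v_h)$. The vertex $v_h$ holds $X$ frogs. Its first $X$ jumps go up, its next $N'$ go to a fixed child, and its next goes up. The box at that child has no output with $N'$ inputs. On this event $\phi(N)=U(N,X)$, whereas one more frog at $v_h$ makes the output at least $U(N,X+1)$. The claim follows from \eqref{eq:regular}.

\emph{Step 2: cutting at light edges.} For $0<a<h$, call $a$ \emph{$R$-light} if the edge between $v_{a-1}$ and $v_a$ is crossed at most $R$ times in the run $(M,M)$. We claim that if $v_h$ is $M$-influential and $a<b$ are $R$-light, then the segment from $v_a$ to $v_b$ is $R$-transmitting.

Denote the functions of this shorter segment by $U'$ and $W'$, and let $N$ witness the influence. In the run $(N,0)$, the shorter segment receives $N_a$ frogs from above and $X_b$ from below. In the run $(N,M)$, it receives $X_b'$ from below. We have $1\leq N_a\leq R$, $X_b\leq X_b'\leq R$, and $W'(N_a,X_b')\leq R$. Also $W'(N_a,0)\geq1$, since $v_b$ is reached in the run $(N,0)$. If $U'(N_a,X_b')$ were equal to $U'(N_a,X_b)$, then by (S3) the two runs would agree outside $\TT(v_a)$, contradicting influence. So $U'(N_a,X+1)>U'(N_a,X)$ for some $X_b\leq X<X_b'$, which proves the claim.

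\emph{Step 3: most edges are light.} Lemma~\ref{lem:traffic} gives $I_i\leq C\max_l0.95^{|i-l|}Y_l$. Hence at most $C\sum_l\log_+(CY_l/R)$ indices fail to be $R$-light. The terms $l=-1$ and $l=h$ contribute at most $C\log M$. The other terms are i.i.d., and $\E\exp(\theta\log_+(CY_0/R))\to1$ as $R\to\infty$ for each fixed $\theta$. So for every $\epsilon>0$ there are $R_\epsilon$ and $C_\epsilon$ such that, when $h\geq C_\epsilon\log M$, all but $\epsilon h$ indices are $R_\epsilon$-light with probability at least $1-d^{-2h}$.

\emph{Step 4: counting.} Let $R=R_{1/4}$, and choose $h_0$ with $\sum_{j\geq h_0}g_R(j)\leq1/2$. Define $\epsilon$ by $d^{2\epsilon}=2^{1/(4h_0)}$, and let $R'=\max(R,R_\epsilon)$ and $r=\floor{h/(2h_0)}$. Outside an event of probability $2d^{-2h}$, there are indices
\[
 a\leq a_0<a_1<\cdots<a_r\leq a'
\]
such that the $a_i$ are $R$-light and at least $h_0$ apart, while $a$ and $a'$ are $R'$-light and $\max(a,h-a')\leq\epsilon h+1$. The segments between these indices are independent. Step~2 and a union bound over the indices give
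\[
 \chi_M(h)\leq2d^{-h}+h\,d^{2\epsilon h+2}\Bigl(\sum_jg_{R'}(j)\Bigr)^2\,2^{-r},
\]
which is exponentially small in $h$.
\end{proof}

Our first application is that limiting depth and time costs only a constant factor.

\begin{lemma}\label{lem:truncation}
For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for all $j$, in the infinite box with one input and frogs frozen at level $2j$, a given vertex at level $j$ is visited by time $j+e^{\epsilon j}$ with probability at least $c_\epsilon\rho^j$.
\end{lemma}

\begin{proof}
Call an infinite box \emph{$(L,M)$-bad} if freezing frogs at its level $L$ changes $\phi(N)$ for some $N\leq M$, and let $\delta(L,M)$ be the probability of this. For fixed $M$, we have $\delta(L,M)\to0$ as $L\to\infty$. We claim that for $M\leq M'\leq2M$ and $h\geq C\log M$,
\begin{equation}\label{eq:contraction}
 \delta(L+h,M')\leq\chi_{M'}(h)\,\delta(L,M)+\bigl(d^h\delta(L,M)\bigr)^2+Cd^he^{-2c_1M}.
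\end{equation}
By \eqref{eq:crossings}, the last term allows us to assume that no edge between levels $h-1$ and $h$ is crossed more than $M$ times. The middle term allows us to assume that at most one box at level $h$ is $(L,M)$-bad. If none is, freezing changes nothing down to level $h$, by (S3). Suppose only the box at $v_h$ is bad. The output with freezing is at least $U(N,0)$. The output without it is $U(N,X)$ for some $X\leq M$, and $X=0$ unless $W(N,0)\geq1$. The two differ only if $v_h$ is $M'$-influential, which is independent of its box being bad. This proves \eqref{eq:contraction}.

Take $h=\floor{\eta M}$, where $d^{2\eta}=e^{c_1/2}$. If $M$ is large and $\delta(L,M)\leq e^{-c_1M}$, then \eqref{eq:contraction} and Proposition~\ref{prop:influence} give $\delta(L+h,M')\leq e^{-c_1M'}$ for $M'=\floor{(1+c)M}$. Thus $\delta(L,M)\leq e^{-c_1M}$ along a geometric sequence of values of $M$, with $L\leq CM$.

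Now let $h$ be any large integer. Freezing at level $h+L$ lowers $p(h)$ by at most $d^h(\delta(L,M)+Ce^{-2c_1M})$. By Proposition~\ref{prop:rho}(c), there is therefore an integer constant $B$ such that, with freezing at level $Bh$, a given vertex at level $h$ is visited with probability at least $c\rho^h$. The frogs in this process make on average at most $Chd^{Bh}$ jumps in total. By Markov's inequality, we may also require the visit to occur by time $d^{3Bh}$.

Given $j$, let $h=\floor{j/b}$, where $b$ is a large integer depending on $\epsilon$. Concatenate $b$ such descents, which are independent by (S1), and then at most $b$ direct steps. This proves the lemma for large $j$. For bounded $j$, let the input walk straight to the vertex.
\end{proof}

\section{Upper bound on the cover time}\label{sec:upper}

\begin{thm}\label{thm:upper}
If $\mu$ is regular, then $\P[\Cc>Cn^\alpha e^{\kappa\sqrt n}]\leq e^{-c\sqrt n}$ for all large $n$.
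\end{thm}

Let $A\geq1$ and $c_0>0$ be parameters to be chosen, and define
\[
 T_k=Ak^\alpha e^{\kappa\sqrt k},\qquad\Delta_k=T_k/\sqrt k,\qquad f_k(N,t)=1-p_k(N;k,t),
\]
with $f_k(N,t)=1$ for $t<0$. Also define
\[
 \gamma_1=\frac2\kappa\log\Bigl(1+\frac1\beta\Bigr),\qquad\gamma_2=\frac2\kappa\log(1+\beta),\qquad\epsilon_0=\min\Bigl(1,\frac{\kappa}{4\gamma_1}\Bigr).
\]
Our inductive hypothesis is
\begin{equation}\tag{$\mathrm U_k$}
 c_0\geq k^{-2},\qquad\text{and}\qquad p_i(i,T_i)\geq c_0\quad\text{for all }1\leq i<k.
\end{equation}
Until $A$ and $c_0$ are chosen in Proposition~\ref{prop:typical}, neither our constants nor the meaning of ``large'' depend on them. The theorem rests on three propositions.

\begin{prop}\label{prop:waking}
Suppose that $p_{k-j}(k-j,t)\geq q>0$ and $C\log(2/q)\leq j\leq k/2$. With probability at least $c$, the box of height $k$ with one input wakes at least $cq\rho^jd^k$ frogs by time $t+j+e^{\epsilon_0j}$.
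\end{prop}

\begin{prop}\label{prop:cleanup}
Let $k$ be large and assume $(\mathrm U_k)$. For $k/2\leq k'\leq k$ and $C\leq N\leq k^8$,
\[
 f_{k'}(N,CT_{k'})\leq e^{-N^{1/4}}+ke^{-k^2}.
\]
\end{prop}

\begin{prop}\label{prop:typical}
There are $A\geq1$ and $c_0>0$ such that $p_k(k,T_k)\geq c_0$ for all $k\geq1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $A$ and $c_0$ from Proposition~\ref{prop:typical}, and let $\ell=\floor{\kappa\sqrt n/(8\log d)}$. Delay all other frogs until the initial frog reaches level $\ell$, which takes at most $n$ steps except with probability $e^{-cn}$. At each interior vertex of the geodesic from the root to its position, pick a child off the geodesic. A frog from that vertex steps to this child with probability $1-e^{-\mu/(d+1)}$, and it then serves as an input to the box there.

These $\ell-1$ trials are independent. Apply Proposition~\ref{prop:waking} to them with $j=\ell$. Except with probability $e^{-c\sqrt n}$, at least $cd^{n-2\ell}$ frogs are awake by time $3T_n$. By Lemma~\ref{lem:root} with $\tau=e^{\kappa\sqrt n/2}$, the number of them that enter a given child of the root by time $4T_n$ dominates a binomial variable with mean $ce^{\kappa\sqrt n/4}$. So each child receives $n^8$ entries, except with probability $e^{-n}$. Proposition~\ref{prop:cleanup} with $k=n$, $k'=n-1$, and $N=n^8$, together with (S2) and a union bound over the $d^n$ leaves, completes the proof.
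\end{proof}

\subsection{Establishing Proposition~\ref{prop:waking}}

We use a truncated second moment.

\begin{proof}[Proof of Proposition~\ref{prop:waking}]
We may assume that $q=p_{k-j}(k-j,t)$. For $|v|=j$, let $F_v$ be the fraction of its leaves that the box at $v$ visits by time $t$ with one input. Then $\E F_v=q$. Fix a ray through $v$ in the coupled infinite box, and call $v$ \emph{tame} if the variables of Lemma~\ref{lem:traffic} satisfy $Y_l\leq x(l+1)$ for all $l\geq0$. Here $x$ is a large constant. Let $Z$ be the sum of $F_v$ over the tame $v$ that are visited by time $j+e^{\epsilon_0j}$ when frogs are frozen at level $2j$. Such vertices are visited in both the finite and the infinite box. At least $Zd^{k-j}$ leaves are then visited by the time in the statement.

For $l<j$, the conditional form of Lemma~\ref{lem:entries}(a) and the Cauchy--Schwarz inequality give, in the infinite box,
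\[
 \P[v\text{ is visited},\ Y_l>x(l+1)]\leq\E\bigl[I_{l+1};\,Y_l>x(l+1)\bigr]\rho^{j-l-1}\leq Ce^{-cx(l+1)}\rho^{j-l-1}.
\]
This event is independent of $F_v$. Tameness fails at some $l\geq j$ with probability at most $\rho^{3j}$ if $x$ is large, and $\rho^{3j}\leq q\rho^{2j}$ by our assumption on $j$. Lemma~\ref{lem:truncation} now gives $\E Z\geq cq(d\rho)^j$ for large $x$.

Suppose that $v\neq v'$ both contribute to $Z$ and that their last common ancestor is at level $a$. In the infinite box this ancestor is visited, and its children toward $v$ and $v'$ each receive at most $C(a+2)$ entries. So $v$ and $v'$ are visited when the boxes at these children are run by themselves with that many inputs. By (S1), these three events and the variables $F_v$ and $F_{v'}$ are independent. Using \eqref{eq:additive} and $d\rho>1$, we obtain
\[
 \E Z^2\leq q(d\rho)^j+Cq^2\sum_{a<j}d^{2j-a}\rho^a(a+2)^2\rho^{2(j-a)}\leq Cq^2(d\rho)^{2j}.
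\]
By the Paley--Zygmund inequality, with probability at least $c$, at least $r=\ceil{cq\rho^jd^k}$ vertices are visited. The first $r$ vertices visited hold $\Poi(\mu r)$ frogs in total. Our assumption on $j$ makes $r$ as large as we like, so the chance that they hold fewer than $\mu r/2$ is negligible.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:cleanup}}

The frogs woken in Proposition~\ref{prop:waking} return to the root and spread out from there.

\begin{lemma}\label{lem:descent}
Let $C\leq N\leq N'$, $C\log(N/q)\leq j\leq k/2$, $1\leq j'\leq k$, and $k^2+e^{\epsilon_0j}\leq\tau\leq d^k$. Suppose that
\[
 p_{k-j}(k-j,t)\geq q\qquad\text{and}\qquad q\tau\rho^jd^{-j'}\geq (N')^3.
\]
Then in the box of height $k$ with $N$ inputs, a given vertex at level $j'$ receives $N'$ entries by time $t+3\tau$ with probability at least $1-e^{-N^{1/4}}$.
\end{lemma}

\begin{proof}
Let $\ell=\floor{\frac13\log_dN}$. An input walks straight to a given vertex at level $\ell$ with probability $(d+1)^{-\ell}\geq N^{-2/3}$. Run the boxes at level $\ell$ separately, each with one such frog as input, and apply Proposition~\ref{prop:waking} to each. Except with probability $Ce^{-cN^{1/3}}$, every box gets an input and one of them wakes $cq\rho^jd^k/N$ frogs by time $t+\tau$.

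Now release these frogs. By Lemma~\ref{lem:root}, each reaches the root within $\tau$ steps with probability at least $c\tau d^{-k}$. It then reaches level $j'$ before $y$, and within $k^2$ steps, with probability at least $1/4$, arriving at a uniform vertex. The number of entries to the given vertex thus dominates a binomial variable with mean $c(N')^2$, and the lemma follows.
\end{proof}

A single walk in the box of height $i$ hits a given leaf before $y$ with probability $1/(i+1)$, and its mean time to hit $y$ is at most $4d^i$. Markov's inequality and independence give
\begin{equation}\label{eq:direct}
 f_i\bigl(N,8(i+1)d^i\bigr)\leq\Bigl(1-\frac1{2i+2}\Bigr)^N.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cleanup}]
We move toward the leaf in stages. From a height $i>k^{1/3}$, apply Lemma~\ref{lem:descent} with
\[
 j=j'=\floor{\kappa\sqrt i/(8\log d)},\qquad\tau=e^{\kappa\sqrt i/2},\qquad t=T_{i-j},\qquad q=c_0,\qquad N'=k^8.
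\]
Its hypotheses hold because $\tau\rho^jd^{-j}\geq e^{\kappa\sqrt i/4}$. The stage takes time at most $2T_i$. Since $T_{i-j}\leq(1-c)T_i$, all stages together take time at most $CT_{k'}$. Once the height is at most $k^{1/3}$, finish with \eqref{eq:direct}. The first stage fails with probability at most $e^{-N^{1/4}}$. Every later stage has $k^8$ inputs and fails with probability at most $e^{-k^2}$.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:typical}}

To close the induction we need a stage that loses no constant factor in time.

\begin{lemma}\label{lem:stage}
Let $k$ be large, assume $(\mathrm U_k)$, and let $C\leq N\leq(\log k)^{2/5}$. For every real $w$,
\[
 f_k(N,T_k+w)\leq e^{-N^{1/5}}+\max_mf_{k-m}\Bigl(N+1,\ T_{k-m}+w+\Delta_k-\frac{e^{2N^2}}{c_0A}\Delta_k\Bigr),
\]
where $m$ ranges over the integers with $|m-\gamma_2\sqrt k|\leq k^{1/4}$.
\end{lemma}

\begin{proof}
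For each such $m$, write $i=m-\gamma_2\sqrt k$ and set $j=j(m)=\floor{\gamma_1\sqrt k-i/\beta}+b$, where $b$ is an integer constant. Then
\[
 \frac{T_{k-j}+T_{k-m}}{T_k}=\frac{\beta}{1+\beta}\exp\Bigl(\frac{\kappa(i/\beta-b)}{2\sqrt k}\Bigr)+\frac1{1+\beta}\exp\Bigl(-\frac{\kappa i}{2\sqrt k}\Bigr)+O(k^{-1/2}).
\]
The terms linear in $i$ cancel, and $i^2/k\leq k^{-1/2}$. Also $(\beta\gamma_1+\gamma_2)\log d=\kappa$ by \eqref{eq:exponents}. For a suitable $b$, we therefore have
\begin{equation}\label{eq:budget}
 T_{k-j}+T_{k-m}\leq T_k-\Delta_k\qquad\text{and}\qquad\rho^{-j}d^m\asymp e^{\kappa\sqrt k}.
\end{equation}

Let $\pi=(d+1)^{-N-1}\P[\Poi(\mu)>N]\geq e^{-CN\log N}$, and let $g$ be the largest integer with $\rho^g\pi k^{1/4}\geq\exp(N^{1/4}/2)$. Then $0\leq g\leq C\log k$ and $d^g\geq k^{1/(4\beta)}e^{-N^2}$. Let $v_0,\ldots,v_k$ be the path from the root to the given leaf. Define $G_m$ as the event that
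\begin{itemize}
 \item the box at $v_{m-g-1}$, run with one input, visits $v_{m-1}$ by time $k/2$; and
 \item $v_{m-1}$ holds more than $N$ frogs, and its first $N+1$ jumps go to $v_m$.
\end{itemize}
The leaves of that box cannot be reached by time $k/2$, so $\P[G_m]=p(g,k/2)\pi\asymp\rho^g\pi$ by Lemma~\ref{lem:truncation}. Hence $\Lambda=\sum_m\P[G_m]\asymp\exp(N^{1/4}/2)$.

The event $G_m$ depends only on the data in $\TT(v_{m-g-1})\setminus\TT(v_m)$. So $G_m$ and $G_{m+l}$ are independent if $l>g$. If $1\leq l\leq g$, then $G_m$ requires a visit to $v_{m+l-g-1}$, and (S1) gives $\P[G_m\cap G_{m+l}]\leq\rho^l\P[G_{m+l}]$. By Chebyshev's inequality, some $G_m$ occurs except with probability $C/\Lambda$.

Let $\tau=\tau(m)=N^3c_0^{-1}\rho^{-j}d^{m-g-1}$, which is $e^{\kappa\sqrt k}k^{O(1)}$. Since $\Delta_k=Ak^{-1/(4\beta)}e^{\kappa\sqrt k}$, our bound on $d^g$ and \eqref{eq:budget} give
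\begin{equation}\label{eq:tau}
 3\tau+k\leq e^{2N^2}\Delta_k/(c_0A).
\end{equation}
Let $D_m$ be the event that $v_{m-g-1}$ is visited by time $T_{k-j}+3\tau$. It is independent of $G_m$ by (S1), and $\P[D_m^c]\leq e^{-N^{1/4}}$ by Lemma~\ref{lem:descent}. Thus, except with probability
\[
 C/\Lambda+\Lambda e^{-N^{1/4}}\leq e^{-N^{1/5}},
\]
there is a least $m$ for which $G_m$ occurs, and $D_m$ occurs too. In that case $v_m$ receives $N+1$ entries by time $T_{k-j}+3\tau+k$. The event that $m$ is the least index for which $G_m$ occurs is independent of the data in $\TT(v_m)$. The lemma follows from (S2), \eqref{eq:budget}, and \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
There is a constant $\theta<1$ such that $T_{k-m}\leq\theta T_k$ and $\Delta_{k-m}\leq\theta\Delta_k$ in Lemma~\ref{lem:stage}. Let $N_r=N_0+\floor{r^{1/3}}$, with $N_0$ large enough for the preceding results and for $\sum_{r\geq0}\exp(-N_r^{1/5})\leq1/4$. Next take $k_0\geq N_0$ large and set $c_0=1/(4k_0)$. Finally, take $A$ so large that
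\[
 T_k\geq8(k+1)d^k\quad\text{for }k\leq k_0,\qquad\text{and}\qquad\sum_{r\geq0}\theta^re^{2N_r^2}\leq c_0A/2.
\]
The claim for $k\leq k_0$ follows from \eqref{eq:direct}.

Let $k>k_0$ and assume the claim for smaller heights, so that $(\mathrm U_{k'})$ holds for $k/2\leq k'\leq k$. Starting from $w=0$, apply Lemma~\ref{lem:stage} a total of $s=\ceil{C\log k}$ times, with $N=N_0,\ldots,N_{s-1}$. The heights stay above $k/2$, and the conditions on $N$ hold because $k_0$ is large. By the choice of $A$, the final value of $w$ is at least $\Delta_k/2$. The final height $k'$ has $T_{k'}\leq\theta^sT_k\leq\Delta_k/k$, so Proposition~\ref{prop:cleanup} applies in the time that remains. Therefore
\[
 f_k(N_0,T_k)\leq\sum_{r=0}^{s}\exp(-N_r^{1/5})+ke^{-k^2}\leq\frac12.
\]
By \eqref{eq:additive}, $p_k(k,T_k)\geq1/(2N_0)\geq c_0$.
\end{proof}

\section{Lower bound on the cover time}\label{sec:lower}

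\begin{thm}\label{thm:lower}
If $\mu$ is regular and $n$ is large, then a given leaf of $\TT_d^n$ is visited by time $cn^\alpha e^{\kappa\sqrt n}$ with probability at most $e^{-\sqrt n}$.
\end{thm}

In this section all heights of finite boxes are at most $n$, and all times are at most $e^{2\kappa\sqrt n}$. For a new parameter $A>0$, define
\begin{gather*}
 u(t)=\max(\log t,\,n^{1/4}),\qquad\lambda(t)=\frac{\beta u(t)+(\frac12-\beta)\log u(t)+A}{H},\\
 K(t)=2\sqrt n+\frac1{\beta\log d}\int_1^{\max(t,1)}\frac{\lambda(s)}{s}\,ds,\qquad Q(t)=\rho^{-K(t)}.
\end{gather*}
One should think of $K(t)$ as the greatest height of a box that can be woken in time $t$. We always take $n$ large in terms of $A$ and all other constants. With this convention, the constants in the proof of the next proposition do not depend on $A$.

\begin{prop}\label{prop:induction}
If $A$ is a sufficiently large constant, then for all $k$, $N\geq1$, and $t$,
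\begin{equation}\label{eq:induction}
 a_k(N,t)\leq N^\beta\rho^kQ(t).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $x=\log t=\kappa\sqrt n+\alpha\log n-w$ for a constant $w$. Integrating $\lambda$ and using \eqref{eq:exponents} gives
\[
 K(t)=\kappa^{-2}\bigl(x^2-4\alpha x\log x\bigr)+O(\sqrt n)=n-\frac{2w}{\kappa}\sqrt n+O(\sqrt n),
\]
where the implied constants do not depend on $w$ once $n$ is large. By reversibility, the expected number of frogs whose walk is at a given vertex after exactly $s$ steps is at most $1+(d+1)\mu$. So a child of the root receives on average at most $Ct$ entries by time $t$. By Lemma~\ref{lem:entries}(a), the leaf is visited with probability at most
\[
 Ct\,a_{n-1}(1,t)\leq Ct\rho^{n-1-K(t)}.
\]
This is at most $e^{-\sqrt n}$ if $w$ is large.
\end{proof}

We prove Proposition~\ref{prop:induction} by induction on integer $t$. It holds for $t\leq\sqrt n$, because $a_k(N,t)\leq2d^{-(k-t)_+}\leq2\rho^{k-t}$. Since $\lambda$ is a Lipschitz function of $\log t$, for each fixed $\sigma_0>0$ we have
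\begin{equation}\label{eq:scaling}
 Q(\sigma t)\asymp\sigma^{\lambda(t)}Q(t)\qquad\text{for }\sigma_0\leq\sigma\leq1\text{ and }t\geq1/\sigma_0,
\end{equation}
with constants depending on $\sigma_0$. Note also that $\lambda(t)\asymp u(t)$.

\subsection{Comparison with the infinite tree}

Set $M=n^2$. Call a box of height $k$ \emph{$t$-good} if $\phi_k(N,t)\leq\phi(N)$ for all $N\leq M$, where $\phi$ is the output of the coupled infinite box. Let $\delta_k(t)$ be the probability that it is not $t$-good.

\begin{lemma}\label{lem:good}
There is a constant $B$ such that if \eqref{eq:induction} holds up to time $t-1$, then
\[
 \delta_k(t)\leq e^{-c(k-K(t))}\qquad\text{for }k\geq K(t)+Bu(t).
\]
\end{lemma}

\begin{proof}
We use induction on $t$. If $t\leq\sqrt n$, no frog reaches a leaf, so $\delta_k(t)=0$. Otherwise write $K=K(t)$, $u=u(t)$, and $t_1=\ceil{t/2}$. By \eqref{eq:scaling}, $K-K(t_1)\geq c_2u$ for a constant $c_2\in(0,1)$. Let $k_1=\ceil{K+(B-c_2)u}$. The inductive hypothesis gives $\delta_k(t_1)\leq\exp(-cn^{1/4})$ for $k\geq k_1$.

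Let $h$ be either $h_1=\ceil{\log^2n}$ or $h_2=\ceil{\log^3n}$, and let $k\geq k_1$. Call the box of height $k+h$ \emph{crowded} if, with $M$ inputs, some edge between levels $h-1$ and $h$ is crossed more than $M$ times by time $t$. Consider the frogs, woken or not, whose walks cross a given such edge before touching a leaf. Their number is the sum of a Poisson and a binomial variable with total mean at most $Cn$, and each makes a number of such crossings with a geometric tail. Lemma~\ref{lem:wald} controls the remaining crossings. Thus, for large $B$,
\begin{equation}\label{eq:crowded}
 \P[\text{crowded}]\leq d^h\bigl(e^{-cn^2}+CtM\rho^{k-K}\bigr)\leq\rho^{(k-K)/2}.
\end{equation}

\emph{Step 1: doubling the time.} We claim that
\begin{equation}\label{eq:doubling}
 \delta_{k+h}(t)\leq M^2\chi_M(h)+d^h\delta_k(t_1)+\rho^{(k-K)/2}.
\end{equation}
Fix $N\leq M$ and run the infinite box in two phases. First run it forever with $N$ inputs. Let $S$ be the set of visited vertices at level $h$, and let $X_v$ be the number of frogs sent up from $v\in S$. In the second phase, add $(M-X_v)_+$ active frogs at the parent of each $v\in S$, and continue with frogs frozen on $S$.

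Suppose that the finite box is not crowded and that all its boxes at level $h$ are $t_1$-good. By induction on time, its jumps from levels less than $h$ up to time $t_1$ are dominated by those of the first phase. So a vertex $v\notin S$ at level $h$ is not visited by time $t_1$. Its box then runs for at most $t_1$ steps before time $t$, and so sends up no more frogs than its infinite counterpart would with the same entries. A box at $v\in S$ sends up at most $M$ frogs. By induction on time again, $\phi_{k+h}(N,t)$ is at most the total output of the two phases.

Given the first phase, the second is a frog model with fresh data. By the path construction, the probability that it has any output is at most the sum of the corresponding probabilities for each added frog alone. If a single frog added above $v$ produces an output, then $X_v<M$ and the segment ending at $v$ has $U(N,X_v+1)>U(N,X_v)$. Since $v\in S$, it follows that $v$ is $M$-influential. Summing over the added frogs and over $N$ proves \eqref{eq:doubling}. With $h=h_2$, Proposition~\ref{prop:influence} gives
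\begin{equation}\label{eq:basin}
 \delta_k(t)\leq\exp(-c\log^3n)\qquad\text{for }k\geq k_1+h_2.
\end{equation}

\emph{Step 2: contraction.} As in \eqref{eq:contraction}, we have
\[
 \delta_{k+h}(t)\leq\chi_M(h)\,\delta_k(t)+\bigl(d^h\delta_k(t)\bigr)^2+\rho^{(k-K)/2}.
\]
Indeed, suppose that the box is not crowded and that all boxes at level $h$, except perhaps the one at $v_h$, are $t$-good. Then $\phi_{k+h}(N,t)$ is at most $U(N,M)$, and it is at most $U(N,0)$ if $W(N,0)=0$. As $U(N,0)\leq\phi(N)$, the box is $t$-good unless $v_h$ is $M$-influential and its box is not $t$-good.

Take $h=h_1$. By \eqref{eq:basin} and Proposition~\ref{prop:influence}, there is a constant $c_3>0$, not depending on the constant in the inductive hypothesis, such that
\[
 \delta_{k+h_1}(t)\leq e^{-2c_3h_1}\delta_k(t)+e^{-2c_3(k-K)}\qquad\text{for }k\geq k_1+h_2.
\]
Induction on $k$ gives $\delta_k(t)\leq e^{-c_3(k-k_1-2h_2)}$. If $k\geq K+Bu$, then $k-k_1-2h_2\geq c_2(k-K)/(2B)$. This advances the induction on $t$ with $c=c_2c_3/(2B)$.
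\end{proof}

\begin{lemma}\label{lem:early}
There is a constant $B'$ such that if \eqref{eq:induction} holds up to time $t-1$, then
\[
 m_k(N;h,t)\leq CN^\beta\rho^h\qquad\text{whenever }N\leq d^h\text{ and }k-h\geq K(t)+B'u(t).
\]
\end{lemma}

\begin{proof}
Write $u=u(t)$ and $L=K(t)+(B'-1)u$. We first show by induction on $j$ that
\begin{equation}\label{eq:cold}
 p_k(j,t)\leq2\rho^j\qquad\text{whenever }k-j\geq L.
\end{equation}
Let $D=n^2(t+1)$. Except with probability $e^{-cn^2}$, no vertex at level at most $n$ of the infinite box receives more than $M$ entries, and no vertex of the finite box receives more than $D$ entries by time $t$. The first statement follows from \eqref{eq:crossings}. For the second, the number of sleeping frogs whose walk is at a given vertex after exactly $s$ steps is Poisson with mean at most $(d+1)\mu$.

Assume both statements, and let $v_0,\ldots,v_j$ be the path to the given vertex. If all boxes hanging off this path at $v_0,\ldots,v_{l-1}$ are $t$-good, then $v_l$ can be visited by time $t$ only if it is visited in the infinite box. So if $v_j$ is visited by time $t$, either it is visited in the infinite box, or the following three independent events occur for some $l<j$:
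\begin{itemize}
 \item $v_l$ is visited in the infinite box;
 \item a box hanging off the path at $v_l$ is not $t$-good;
 \item the box at $v_{l+1}$ with $D$ inputs visits $v_j$ by time $t$.
\end{itemize}
By \eqref{eq:additive} and the inductive hypothesis,
\[
 p_k(j,t)\leq e^{-cn^2}+\rho^j+\sum_{l<j}\rho^l\cdot d\,\delta_{k-l-1}(t)\cdot2D\rho^{j-l-1}.
\]
Since $D\leq e^{2u}$, Lemma~\ref{lem:good} gives \eqref{eq:cold} if $B'$ is large.

Now let $\ell=\ceil{\log_dN}\leq h$ and $m=m_k(N;\ell,t)$, which is finite. By Lemma~\ref{lem:entries}(a) and \eqref{eq:cold}, we have $p_k(N;\ell+j,t)\leq2m\rho^j$ while $k-\ell-j\geq L$. At deeper levels the probability is at most $Cm\rho^{h-\ell+u}$. The last term of \eqref{eq:wald} is at most $Ct\rho^{k-\ell-K(t)}\leq C\rho^{h-\ell}$ for large $B'$. Hence
\[
 m_k(N;h,t)\leq C(1+mn\rho^u)\rho^{h-\ell}+C\sum_{j\geq0}\min(1,2m\rho^j)\,d^{-(h-\ell-j)_+}.
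\]
The case $h=\ell$ of this inequality reads $m\leq C\log(2+m)+m/2$, so $m\leq C$. Substituting this back and using $1/d<\rho<1$ gives $m_k(N;h,t)\leq C\rho^{h-\ell}\leq CN^\beta\rho^h$.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:induction}}

We split a lineage at the first level that it enters late.

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
Let $t>\sqrt n$, and assume \eqref{eq:induction} up to time $t-1$. Write $u=u(t)$ and $\Delta=t/u$. By \eqref{eq:scaling}, there is a constant $\epsilon>0$ such that $t'=\floor{\epsilon t}$ satisfies $K(t)-K(t')\geq(B'+1)u$. Set
\[
 J=k-\ceil{\log_dN},\qquad j_0=\floor{K(t)}-b,
\]
where $b$ is a large integer constant. Then $\rho^J\asymp N^\beta\rho^k$. As $a_k\leq2$, we may assume that the right-hand side of \eqref{eq:induction} is less than $2$, and hence that $J\geq j_0$. Call an entry \emph{early} if it occurs by time $t'$. By Lemma~\ref{lem:early},
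\begin{equation}\label{eq:early}
 \E[\text{number of early entries to a given vertex of height $j$}]\leq C\rho^{J-j}\qquad\text{for }j_0\leq j\leq J.
\end{equation}

Let $z$ have height $i$, let $z_j$ be its ancestor of height $j$, and put $i'=\max(i,j_0)$. The quantity $a_k(N,t)$ is the sum over $i$ of $d^{-i}\P[z\text{ is visited by time }t]$. If $z$ is visited, consider the last entry to each $z_j$ made by the lineage of its first visitor. The entry to the root $z_k$ is early. So either $z_{i'}$ has an early entry, or there is $j>i'$ such that the last entry to $z_j$ is early and the last entry to $z_{j-1}$ is not.

The first alternative has probability at most $C\rho^{J-i'}$, by \eqref{eq:early} if $i'\leq J$ and trivially otherwise. Since $d\rho>1$, it contributes at most $C\rho^{J-j_0}$ to $a_k(N,t)$.

For the second alternative, cover $(t',t]$ by the intervals $(s-\Delta,s]$, where $s$ ranges over those of $t,t-\Delta,t-2\Delta,\ldots$ that exceed $t'$. Fix $j$ and $s$. Mark the entries to $z_{j-1}$ made in this interval by frogs belonging to an early entry to $z_j$, and let $X$ be their number. Apply Lemma~\ref{lem:entries}(a) and sum over $i$. For any $N'\geq1$, the pair $(j,s)$ contributes at most
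\begin{equation}\label{eq:pair}
 \E\ceil{X/N'}\,a_{j-1}(N',t-s+\Delta)\leq C\Bigl(\P[X>0]+\frac{\E X}{N'}\Bigr)(N')^\beta\rho^jQ(t-s+\Delta).
\end{equation}
Here we used the inductive hypothesis, which applies because $t-s+\Delta\leq t-1$.

By \eqref{eq:scaling}, we have $\sum_{0\leq r\leq s-1}Q(r)\leq C\Delta Q(s)$. Put $F_j=n+\Delta\rho^jQ(s)$. If $j\leq J$, then \eqref{eq:wald} gives $m_j(1,s)\leq CF_j$. By \eqref{eq:early} and Lemma~\ref{lem:entries}(b),
\[
 \P[X>0]\leq C\rho^{J-j}\qquad\text{and}\qquad\E X\leq C\rho^{J-j}F_j.
\]
Taking $N'=\ceil{F_j}$ bounds \eqref{eq:pair} by $C\rho^JF_j^\beta Q(t-s+\Delta)$. If $j>J$, then \eqref{eq:wald} gives $\E X\leq C(d^{j-J}+F_J)$. Taking $N'=\ceil{d^{j-J}+F_J}$ bounds \eqref{eq:pair} by $C(\rho^J+\rho^jF_J^\beta)Q(t-s+\Delta)$. Summing over $j>j_0$ and over $s$, we arrive at
\begin{equation}\label{eq:self}
 \frac{a_k(N,t)}{N^\beta\rho^k}\leq C\rho^{-j_0}+Cn^2\sum_sQ(t-s+\Delta)+C(\Delta\rho^{j_0})^\beta\sum_sQ(s)^\beta Q(t-s+\Delta),
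\end{equation}
where $C$ depends on neither $b$ nor $A$.

Choose $b$ so that the first term is at most $Q(t)/3$. Since $s>t'$, \eqref{eq:scaling} shows that the second term is at most $Cn^2ue^{-cu}Q(t)\leq Q(t)/3$.

In the third term, write $s=\sigma t$ and $\lambda=\lambda(t)$, so that $\sigma$ runs over a grid of mesh $1/u$. The function $\sigma^\beta(1-\sigma)$ has a nondegenerate maximum on $[0,1]$, equal to $e^{-H}$. Choose $\sigma_0$ with $\sigma_0^\beta=e^{-H}/2$. By \eqref{eq:scaling} and the monotonicity of $Q$, each summand with $\sigma<\sigma_0$ or $1-\sigma+1/u<\sigma_0$ is at most $C(e^{-H}/2)^\lambda Q(t)^{1+\beta}$. Each other summand is at most $C(\sigma^\beta(1-\sigma))^\lambda Q(t)^{1+\beta}$. Comparison with a Gaussian sum gives
\[
 \sum_sQ(s)^\beta Q(t-s+\Delta)\leq C\sqrt u\,e^{-H\lambda}Q(t)^{1+\beta}=Ce^{-A}(ue^{-u})^\beta Q(t)^{1+\beta}.
\]
As $\Delta ue^{-u}\leq1$ and $\rho^{j_0}Q(t)\leq\rho^{-b-1}$, the third term of \eqref{eq:self} is at most $C\rho^{-\beta b}e^{-A}Q(t)$. Choosing $A$ large makes this at most $Q(t)/3$ and completes the induction.
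\end{proof}

\appendix

\section{A stochastic comparison below the critical density}\label{sec:appendix}

We follow Vanneuville's idea \cite{Van} of comparing a decrease in density with conditioning to avoid a ghost field. We compare the two measures through their avoidance probabilities, as Kuulasmaa \cite{Kuu} does for locally dependent random graphs.

\begin{prop}\label{prop:summable}
If $\mu<\mu_c$, then $\sum_jp(j)<\infty$.
\end{prop}

\begin{proof}
Fix $\mu'\in(\mu,\mu_c)$ and consider the path construction of the infinite box with density $\mu'$ and one input. Its output is almost surely finite, by transience. Let $Z=\sum_xd^{-|x|}$, summed over the visited vertices. If we reveal the frogs at visited vertices one vertex at a time, then $x$ contributes a fresh $\Poi(\mu'd^{-|x|-1})$ variable to the output. The conditional Borel--Cantelli lemma shows that $Z<\infty$ almost surely.

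Independently declare each vertex $x$ a \emph{ghost} with probability $1-\exp(-\eta d^{-|x|})$. Let $F$ be the event that no ghost is visited. Choose $\eta>0$ so small that $\epsilon=\P[F^c]=1-\E e^{-\eta Z}$ satisfies $1-12\epsilon\geq\max(\mu/\mu',1/2)$. Note that $\E[Z;F]=\E Ze^{-\eta Z}\leq1/\eta$.

Let $B$ be the set of vertices whose waking would lead to a visited ghost. For a path $\gamma$, put $\psi(\gamma)=\P[\gamma\text{ meets }B]$. Let $P_x$ and $E_x$ refer to a random walk $\gamma$ from $x$, stopped at $y$.

\emph{Step 1.} We claim that for every vertex $x$ and every set of vertices $A\subseteq\TT_d$,
\begin{equation}\label{eq:psi}
 E_x[\psi(\gamma);\ \gamma\text{ meets }A]\leq12\epsilon\,P_x[\gamma\text{ meets }A].
\end{equation}
The input reaches any given level with probability at least $1/2$, and the law of $B$ is invariant under automorphisms. So an independent walk from any vertex $w$ meets $B$ with probability at most $2\epsilon$. If it is conditioned to stay in $\TT(w)$, the probability is at most $4\epsilon$. This conditioned walk consists of a uniform ray with an independent loop inside $\TT(w')$ at each vertex $w'$ of the ray, where a loop of length $l$ has probability proportional to $(d+1)^{-l}$.

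Condition $\gamma$ to hit $A$ first at $z$, and let $a$ be the last common ancestor of $x$ and $z$. Cut the path up to this hit at its first visits to the geodesic vertices from $x$ to $a$, and at its last visits to those from $a$ to $z$. This writes it as the geodesic with independent loops attached, each conditioned to avoid $A$. The loop at a vertex $w'\neq a$ lies in $\TT(w')$.

A loop is a geometric number of i.i.d.\ excursions. Conditioning it to avoid $A$ amounts to stopping before the first excursion that meets $A$, which only shrinks its range. Thus the ascending and descending parts of the path each meet $B$ with probability at most $4\epsilon$. The loop at $a$ and the walk after $z$ each meet $B$ with probability at most $2\epsilon$. This proves \eqref{eq:psi}.

\emph{Step 2.} Fix $L$. Reveal the path of the input, and then repeatedly reveal the Poisson process $\omega$ of paths from a visited, unexplored vertex $x$ with $|x|\leq L$. Let $f(\omega)$ be the probability of $F$ given $\omega$ and the past. Harris's inequality, applied to the ghosts and the unrevealed frogs, gives $f(\omega\cup\{\gamma\})\geq(1-\psi(\gamma))f(\omega)$. Let $\omega'$ consist of the paths in $\omega$ that miss a given set $A$. Then
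\[
 \E f(\omega)\geq\E f(\omega')\exp\bigl(-\mu'E_x[\psi(\gamma);\ \gamma\text{ meets }A]\bigr).
\]
By \eqref{eq:psi},
\begin{equation}\label{eq:avoid}
 \P[\omega\text{ misses }A\mid F,\text{ past}]=e^{-\mu'P_x[\gamma\text{ meets }A]}\,\frac{\E f(\omega')}{\E f(\omega)}\leq e^{-\mu P_x[\gamma\text{ meets }A]}.
\end{equation}

\emph{Step 3.} Fix a vertex $v$. At each step of the exploration, let $S$ be the set of vertices on the revealed paths. Let $q$ be the probability that waking $S$ leads to a visit to $v$ when the only frogs are fresh $\Poi(\mu)$ collections at the unexplored vertices of level at most $L$. We claim that $q$ is a submartingale under $\P[\,\cdot\mid F]$.

Suppose $x$ is explored next. Let $A$ be the random set of vertices whose waking leads to $v$ using only the fresh frogs at vertices other than $x$. Before the step,
\[
 1-q=\E\bigl[\1\{S\cap A=\varnothing\}\,e^{-\mu P_x[\gamma\text{ meets }A]}\bigr],
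\]
the expectation being over $A$. The conditional mean of $1-q$ after the step is given by the same expression, with the exponential replaced by the left-hand side of \eqref{eq:avoid}. This proves the claim.

Given $F$, the path of the input has density at least $1-\psi$ with respect to $P_\varnothing$. By \eqref{eq:psi}, the initial mean of $q$ is at least half the probability that $v$ is visited in the box of density $\mu$ with frogs only at levels up to $L$. The exploration ends after finitely many steps, and then $q=\1\{v\in S\}$. Letting $L\to\infty$ gives $p(|v|)\leq2\P[v\text{ is visited}\mid F]$. Multiplying by $d^{-|v|}$ and summing over $v$, we conclude that $\sum_jp(j)\leq2\E[Z\mid F]<\infty$.
\end{proof}

\end{document}
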